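# A short proof of the drawdown representation for honest times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libo Li proved that, for every finite honest time, one minus the Azéma optional supermartingale is both a drawdown and a relative drawdown of explicit processes with continuous running supremum. We prove this directly from the definition of honesty, using one countable family of stopping times and no result from the theory of honest times. We then obtain the accompanying characterisation and uniqueness theorems without the stochastic calculus of optional semimartingales. We also list all such representations, which shows that one of the uniqueness statements needs an extra hypothesis.

## 1. The theorem

We work on a filtered probability space satisfying the usual conditions. Identities between processes hold up to indistinguishability, "increasing" means nondecreasing, and $\inf\emptyset=\infty$. We write $\overline X_t=\sup_{s\le t}X_s$.

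A random time $\tau$ is *honest* if for every $t$ there is an $\mathcal F_t$-measurable random variable $\tau_t$ with $\tau_t=\tau$ on $\{\tau<t\}$.

Two standard processes are attached to any random time. The *Azéma optional supermartingale* $\widetilde Z$ is the optional projection of $\mathbf 1_{[0,\tau]}$. That is, it is the $[0,1]$-valued optional process such that
$$
\widetilde Z_T=\mathbb P(\tau\ge T\mid\mathcal F_T)\quad\text{on }\{T<\infty\},\qquad\text{for every stopping time }T. \tag{1}
$$
The *dual optional projection* $B$ of $\mathbf 1_{[\tau,\infty)}$ is the adapted, right-continuous, increasing process with $B_{0-}=0$ such that
$$
\mathbb E\int_{[0,\infty)}V_s\,dB_s=\mathbb E[V_\tau;\ \tau<\infty]\qquad\text{for every optional }V\ge0. \tag{2}
$$
Let $C_t=B_t-\sum_{0\le s\le t}\Delta B_s$ be its continuous part. In [Li], the processes $B$, $C$ and $e^C$ are called $H^o$, $A^c$ and $D^c$.

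**Theorem 1** (Li [Li, Theorem 2.9], for finite $\tau$). *Let $\tau$ be an honest time, and put $n=\widetilde Z+C$ and $N=\widetilde Ze^{C}$. Then*
$$
\overline n=1+C\qquad\text{and}\qquad\overline N=e^{C}.
$$
*Consequently*
$$
\widetilde Z=1+n-\overline n=N/\overline N .
$$

### Previous results and proofs

Nikeghbali and Yor [NY] obtained these representations when all martingales are continuous and $\tau$ avoids stopping times. Nikeghbali and Platen [NP] and Kardaras [K] removed the continuity assumption. Acciaio and Penner [AP] treated ends of predictable sets that avoid predictable stopping times. Song [S] determined when $\mathbb P(\tau>t\mid\mathcal F_t)$ has the form $U_t/\overline U_t$ for a local martingale $U$.

The proofs in [K, AP] combine the Azéma–Jeulin theory [A, J] with a multiplicative decomposition and Doob's maximal identity. Song uses the support of a dual projection and Skorokhod's reflection lemma.

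The only proof I know for arbitrary finite honest times is Li's. It uses:

1. the theorem that a finite honest time is the end of $\{\widetilde Z=1\}$, that $\widetilde Z_\tau=1$, and that $B$ is constant after $\tau$ [J, Proposition 5.1];
2. the theorem that $\{\widetilde Z=1\}$ is the largest optional subset of $[0,\tau]$ [J, Lemma 4.3];
3. the fact that this set carries $dB$;
4. a lemma identifying it with $\{n=\overline n\}$ and $\{N=\overline N\}$;
5. a case analysis at the last passage times $\sup\{s\le t:\widetilde Z_s=1\}$.

### What is new

The proof in Section 2 uses none of these five steps and no stochastic calculus. It needs only the definition of honesty and the defining formulas (1) and (2). It also does not need $\tau$ to be finite.

The idea is that *if an honest time exceeds $r$, then this is known by time $\tau$*. The moment when it becomes known is a stopping time, and we evaluate $n$ and $N$ there. Sampling $\tau_t$ at rational times is borrowed from the classical proof that honest times are ends of optional sets [J, K]. Our stopping times play the role of the entrance times of such a set, but we write them down without constructing the set.

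Section 3 is not needed for Theorem 1. It proves the results that accompany that theorem in [Li]: the supermartingale property, the converse, and uniqueness. It avoids the làglàd Itô formula and the làglàd Skorokhod lemma used there. The separate part of [Li] on processes of class $(\Sigma)$ is not considered here.

## 2. Proof of Theorem 1

**Step 1: the stopping times.** For rational $r\ge0$, let
$$
D_r=\inf\{q\in\mathbb Q:\ q>r,\ \tau_q>r\}.
$$
This is a stopping time, since $\{D_r<t\}=\bigcup_{q\in\mathbb Q\cap(r,t)}\{\tau_q>r\}\in\mathcal F_t$. Because $\tau_q=\tau$ for every $q>\tau$, we have
$$
D_r=\infty\ \text{ if }\tau\le r,\qquad\qquad r\le D_r\le\tau\ \text{ if }\tau>r. \tag{3}
$$

**Step 2: the values at $D_r$.** By (3), $\tau\ge D_r$ whenever $D_r<\infty$. So (1) gives
$$
\widetilde Z_{D_r}=1\quad\text{on }\{D_r<\infty\}. \tag{4}
$$
Also by (3), $\tau$ never lies in the open interval $(r,D_r)$. Taking $V=\mathbf 1_{(r,D_r)}$ in (2) shows that $dB$ does not charge this interval. Since $C$ is continuous,
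$$
C_{D_r}=C_r. \tag{5}
$$
Discard a null set so that (4) and (5) hold for all rational $r\ge0$.

**Step 3: the suprema.** Since $\widetilde Z\le1$ and $C$ is increasing, $\overline n_t\le1+C_t$ and $\overline N_t\le e^{C_t}$. If $C_t=0$, these are equalities because $n_0=N_0=1$.

If $C_t>0$, take a rational $r$ with $C_r<C_t$. Then $D_r<t$ by (5), so (4) and (5) give
$$
\overline n_t\ge n_{D_r}=1+C_r,\qquad \overline N_t\ge N_{D_r}=e^{C_r}.
$$
As $C$ is continuous and starts from $0$, we can choose $r$ with $C_r$ arbitrarily close to $C_t$. ∎

## 3. Characterisation and uniqueness

### Statement

Let $\mathcal S$ be the class of processes
$$
X=X_0+M-A,\qquad M_0=A_0=0,
$$
where $X_0$ is $\mathcal F_0$-measurable, $M$ is a càdlàg local martingale, and $A$ is predictable and increasing, but not necessarily right-continuous. This is the Mertens form [M] of a *local optional supermartingale*, and we take it as the definition.

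The decomposition is unique, because a predictable local martingale of finite variation is constant. We call $A$ the *increasing part* of $X$. Each $X\in\mathcal S$ is optional, has left and right limits, and satisfies $X_{t+}\le X_t$. If $X\ge0$ and $X_0=1$, then $1+M\ge A\ge0$ is a supermartingale, so $X$ is a true optional supermartingale.

Following [Li], let $\mathcal N_0$ consist of the $X\in\mathcal S$ such that:

* **(i)** $X\ge0$, $X_0>0$, and $X_t\to0$ as $t\to\infty$;
* **(ii)** $\overline X$ is continuous;
* **(iii)** the set $\{t:X_t=\overline X_t\}$, which is bounded by (i), contains its supremum $\rho_X$;
* **(iv)** $A$ is left-continuous, and the measure defined by $dA([0,t))=A_t$ is carried by $\{X=\overline X\}$.

The condition $X_0>0$ is implicit in [Li], where it is needed to define $X/\overline X$. The subclass $\mathcal N_0^*$ requires in addition that $X_0=1$ and that $A$ is a pure jump process.

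**Theorem 2.**

**(a)** *If $\tau$ is a finite honest time, then $n\in\mathcal S$, $N\in\mathcal N_0^*$ and $\tau=\rho_N$.*

**(b)** *Let $\tau$ be a finite honest time. Let $\mathcal K$ be the set of continuous adapted processes $K$, with $K_0=0$, such that both $K$ and $C-K$ are increasing. Among the $X\in\mathcal S$ with $X_0=1$ and $\overline X$ continuous:*

* *the solutions of $\widetilde Z=1+X-\overline X$ are exactly the processes $\widetilde Z+K$ with $K\in\mathcal K$;*
* *the solutions of $\widetilde Z=X/\overline X$ are exactly the processes $\widetilde Ze^{K}$ with $K\in\mathcal K$.*

*The only solutions with pure jump increasing part are $n$ and $N$, respectively. In particular, $N$ is the unique solution of the second equation in $\mathcal N_0^*$.*

**(c)** *If $X\in\mathcal N_0$, then $\rho_X$ is a finite honest time whose Azéma optional supermartingale is $X/\overline X$.*

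Parts (a) and (c) give Li's characterisation [Li, Corollary 2.16]. Uniqueness in $\mathcal N_0^*$ is [Li, Proposition 2.17]. The full list in (b) is not in [Li]. It is analogous to Song's description of local martingale representations by increasing processes [S].

**A correction.** Proposition 2.20 of the arXiv version of [Li] asserts uniqueness of the additive representation without the pure jump condition. That fails whenever $C\not\equiv0$, because $X=\widetilde Z$ has $\overline X\equiv1$ and is a second solution. An example is the last zero of Brownian motion before it hits $1$, for which $C$ is half the stopped local time at zero. Part (b) gives the corrected statement.

The proof uses the following textbook facts [HWY], besides the one used above for uniqueness of the decomposition:

* optional projection is unique and preserves order;
* the début of an optional set is a stopping time;
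* the optional stopping theorem;
* the product rule for càdlàg semimartingales.

### A path lemma

**Lemma 3.** *Let $X\in\mathcal S$ have continuous $\overline X$. Then $d\overline X$ is carried by $\{X=\overline X\}$. Moreover, for every stopping time $T$, the stopping time*
$$
S_T=\inf\{t\ge T:X_t=\overline X_t\}
$$
*belongs to $\{X=\overline X\}$ whenever it is finite.*

*Proof.* If $X$ is continuous at $t$ and $X_t<\overline X_t$, then $\overline X$ is constant near $t$. The discontinuities of $X$ are countable, and $d\overline X$ has no atoms. This proves the first claim.

If the infimum $S=S_T$ were finite and not attained, we would have $\overline X_S=X_{S+}\le X_S<\overline X_S$, a contradiction. ∎

### Proof of (a) and (b)

Let $m$ be the càdlàg martingale $m_t=\mathbb E[B_\infty\mid\mathcal F_t]$, and let $J_t=\sum_{0\le s<t}\Delta B_s$. For a stopping time $T$, take $V=\mathbf 1_F\mathbf 1_{[T,\infty)}$ with $F\in\mathcal F_T$ in (2). This gives $\widetilde Z_T=m_T-B_{T-}$ on $\{T<\infty\}$. Hence
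$$
\widetilde Z=m-C-J. \tag{6}
$$
In particular $m_0=1$, $\widetilde Z_t\to0$, and $\widetilde Z$ is a member of $\mathcal S$ with running supremum $1$.

**The set $\{\widetilde Z=1\}$.** We first recover the classical fact that $\tau$ is the last point of this set.

Let $\Gamma$ be the complement of $\bigcup_{r\in\mathbb Q_+}(r,D_r)$. It is optional, and (3) gives $\tau\in\Gamma\subseteq[0,\tau]$. Projecting the inequality $\mathbf 1_\Gamma\le\mathbf 1_{[0,\tau]}$ gives $\mathbf 1_\Gamma\le\widetilde Z$. Thus $\widetilde Z_\tau=1$. By (2), it follows that $dB$ is carried by $\{\widetilde Z=1\}$.

Now apply Lemma 3 to $X=\widetilde Z$. For each rational $r\ge0$, formula (1) gives
$$
\mathbb P(\tau<S_r<\infty)=\mathbb E[1-\widetilde Z_{S_r};\ S_r<\infty]=0.
$$
If $\widetilde Z_t=1$ for some $t>\tau$, then $\tau<S_r\le t$ for every rational $r\in(\tau,t)$. So almost surely there is no such $t$.

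**The decompositions.** Let $K$ be continuous, adapted and increasing, with $K_0=0$ and with $dK$ carried by $\{\widetilde Z=1\}$. Then
$$
\widetilde Z_t+K_t=m_t-\big[J_t+C_t-K_t\big], \tag{7}
$$
$$
\widetilde Z_te^{K_t}=1+\int_{(0,t]} e^{K_s}\,dm_s-\Big[\sum_{0\le s<t}e^{K_s}\Delta B_s+\int_0^te^{K_s}\,d(C-K)_s\Big]. \tag{8}
$$
Formula (7) restates (6). For (8), apply the ordinary product rule to $e^K(m-B)$ and add $e^{K_t}\Delta B_t$ to both sides. Here $(m-B)\,dK=\widetilde Z\,dK=dK$, because $m-B=\widetilde Z-\Delta B$ agrees with $\widetilde Z$ outside a countable set of times.

Both brackets are adapted, left-continuous and of finite variation. By the argument for uniqueness of the decomposition, each process belongs to $\mathcal S$ exactly when its bracket is increasing. Separating each bracket into its jump part and its continuous part, we obtain:

> $(\ast)$ Each of $\widetilde Z+K$ and $\widetilde Ze^K$ belongs to $\mathcal S$ if and only if $C-K$ is increasing. Its increasing part is then a pure jump process if and only if $K=C$.

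**Part (a).** Take $K=C$ in $(\ast)$. Then $n,N\in\mathcal S$, with left-continuous pure jump increasing parts carried by $\{\widetilde Z=1\}$. By Theorem 1, $\overline N$ is continuous and $\{N=\overline N\}=\{\widetilde Z=1\}$. The last point of this set is $\tau$. Finally, $N_0=1$, and $N_t\to0$ because $\widetilde Z_t\to0$ and $\mathbb E C_\infty\le1$.

**Part (b).** Let $X$ be a solution. Put $K=\overline X-1$ in the additive case and $K=\log\overline X$ in the multiplicative case. Then $X=\widetilde Z+K$ or $X=\widetilde Ze^K$, respectively. By Lemma 3, $dK$ is carried by $\{X=\overline X\}=\{\widetilde Z=1\}$. So $(\ast)$ gives $K\in\mathcal K$.

Conversely, let $K\in\mathcal K$. Since $0\le dK\le dC$, statement $(\ast)$ applies, and (5) gives $K_{D_r}=K_r$. Step 3 of Section 2, with $K$ in place of $C$, shows that $\widetilde Z+K$ and $\widetilde Ze^K$ have running suprema $1+K$ and $e^K$. So they are solutions. The assertion about pure jump increasing parts is contained in $(\ast)$. ∎

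### Proof of (c)

Write $\rho=\rho_X$, and let $S_T$ be as in Lemma 3. By (iii), for every finite stopping time $T$,
$$
S_T\le\rho\ \text{ if }T\le\rho,\qquad\qquad S_T=\infty\ \text{ if }T>\rho. \tag{9}
$$
For $t>0$, the variable $\sup\{r\in\mathbb Q_+:S_r<t\}$ is $\mathcal F_t$-measurable, and by (9) it equals $\rho$ on $\{\rho<t\}$. So $\rho$ is honest. It is finite by (i).

It remains to compute its Azéma optional supermartingale. We use the same stopping time as [Li], but stop $X$ itself, as in the usual proof of Doob's maximal identity [NY].

Fix a finite stopping time $T$ and put $S=S_T$. By (iv) and Lemma 3, neither $dA$ nor $d\overline X$ charges $[T,S)$. Thus $A_t=A_T$ and $\overline X_t=\overline X_T$ for all finite $t\in[T,S]$. It follows that
$$
Y_t=\frac{X_{t\wedge S}-X_{t\wedge T}}{\overline X_T}=\frac{M_{t\wedge S}-M_{t\wedge T}}{\overline X_T}
$$
is a local martingale with $|Y|\le1$, and hence a bounded martingale.

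On $\{S<\infty\}$, Lemma 3 gives $X_S=\overline X_T$. On $\{S=\infty\}$, we have $X_{t\wedge S}\to0$. By (9), therefore,
$$
Y_\infty=\mathbf 1_{\{\rho\ge T\}}-X_T/\overline X_T .
$$
Optional stopping gives $\mathbb E[Y_\infty\mid\mathcal F_T]=Y_T=0$, that is,
$$
\mathbb P(\rho\ge T\mid\mathcal F_T)=X_T/\overline X_T .
$$
Since $X/\overline X$ is optional, it is the optional projection of $\mathbf 1_{[0,\rho]}$. ∎
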